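\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\ud}{\mathbb{D}}
\newcommand{\bd}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}

\title{A short proof that the Liouville quantum gravity measure\\ is a Minkowski content}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gwynne and Sung proved that the number of $\ep$-balls of the $\gamma$-Liouville quantum gravity (LQG) metric needed to cover a set converges in probability, after a deterministic rescaling, to the LQG measure of that set. We give a short proof of this theorem for all $\gamma\in(0,2)$. It uses the axioms of the LQG metric, one moment bound for the diameter of a square, and basic facts about the Gaussian free field and the LQG measure. SLE, quantum cones, mating of trees and volume estimates for metric balls play no role. The proof also gives more: the convergence is almost sure, it holds for all admissible sets at once, and the rescaling factor is a constant times $\ep^{-d_\gamma}$.
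\end{abstract}

\section{Introduction}

\subsection{Overview}

For $\gamma\in(0,2)$, Liouville quantum gravity (LQG) is the random geometry with formal metric tensor $e^{\gamma h}(dx^2+dy^2)$, where $h$ is a Gaussian free field (GFF). Two rigorous objects stand behind this formula. One is the area measure
\[
\mu_h=\lim_{\ep\to0}\ep^{\gamma^2/2}e^{\gamma h_\ep(z)}\,d^2z ,
\]
where $h_\ep(z)$ denotes the circle average \cite{Kah85,DS11}. The other is the metric $D_h$, the scaling limit of Liouville first passage percolation \cite{DDDF20,GM21}. Adding a constant $a$ to the field multiplies areas by $e^{\gamma a}$ and distances by $e^{\gamma a/d_\gamma}$. Here $d_\gamma$ is the LQG dimension exponent, which is both the Hausdorff and the Minkowski dimension of $D_h$ \cite{GP22,AFS20}.

Gwynne and Miller \cite[Problem 7.10]{GM21} asked whether the metric determines the measure. For $\gamma=\sqrt{8/3}$, this follows from Le Gall's description of the volume of the Brownian sphere as a Hausdorff measure \cite{LG22}. Gwynne and Sung \cite{GS24} settled all $\gamma\in(0,2)$ by showing that $\mu_h$ is the Minkowski content of $D_h$. Their proof takes place on a quantum cone decorated by a space-filling SLE. It obtains tightness from an exit time estimate for this curve, and additivity from estimates for the boundaries of its segments and the volumes of metric balls. The limit is then identified by means of the mating-of-trees theorem and transferred to the GFF.

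Our proof stays with the GFF and cuts one Euclidean square into nine. We use a version of the covering number which is exactly superadditive, and we study a \emph{bounded} function of its ratio to the LQG area. The mean of this function satisfies a renewal inequality. Boundedness forces the defect in the inequality to be integrable over all scales, and the defect controls the difference between the ratios in the nine subsquares. Since two separated subsquares are independent up to a change of measure, the common ratio must be deterministic.

The closest earlier work is \cite{GS24}. We use none of its results in the proof, but we take two ideas from it: discarding a boundary layer to make covering numbers local and superadditive \cite[Section 4]{GS24}, and approximating by squares in order to add a continuous function to the field \cite[Section 5.2]{GS24}. Superadditive functionals with a wired boundary also appear in Euclidean optimization \cite{RY94}. Renewal theory was applied to covering numbers of self-similar sets by Lalley \cite{Lal88}, and to random self-similar sets by Gatzouras \cite{Gat00}, who built on Nerman's work on branching processes \cite{Ner81}. The exponential tilt in Lemma~\ref{lem:defect} is the usual one for multiplicative cascades \cite{KP76}. That an additivity defect bounds the squared distance between minimizers is an idea familiar from quantitative homogenization \cite{AS16}. Finally, Miller and Yuan \cite{MY26} recently proved almost sure convergence, with a pure power normalization, for covering numbers of CLE gaskets. Their method is different: they first compare the approximations with the limiting measure up to constants and then improve the constants.

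\subsection{Main results}

Write $N_\ep(A;D)$ for the least number of open $D$-balls of radius $\ep$ whose union contains $A$. As in \cite{GS24}, a \emph{whole-plane GFF plus a continuous function} is a field $h+f$, where $h$ is a whole-plane GFF and $f:\C\to\R$ is a random continuous function which may depend on $h$.

\begin{thm}\label{thm:main}
For each $\gamma\in(0,2)$ there is a deterministic $c\in(0,\infty)$ with the following property. If $h$ is a whole-plane GFF plus a continuous function, then almost surely, for every bounded set $A\subset\C$,
\begin{equation}\label{eq:main}
c\,\mu_h(\operatorname{int}A)\le\liminf_{\ep\to0}\ep^{d_\gamma}N_\ep(A;D_h)\le\limsup_{\ep\to0}\ep^{d_\gamma}N_\ep(A;D_h)\le c\,\mu_h(\ol A).
\end{equation}
In particular, with $\mathfrak b_\ep:=c\,\ep^{-d_\gamma}$, almost surely
\begin{equation}\label{eq:main-limit}
\lim_{\ep\to0}\mathfrak b_\ep^{-1}N_\ep(A;D_h)=\mu_h(A)
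\end{equation}
simultaneously for all bounded Borel sets $A$ with $\mu_h(\bd A)=0$.
\end{thm}

The main theorem of Gwynne and Sung \cite[Theorem 1.1]{GS24} asserts that \eqref{eq:main-limit} holds in probability, for some deterministic coefficients, when $A$ is a fixed bounded Borel set or a random compact set coupled with $h$ and $\mu_h(\bd A)=0$ almost surely. Theorem~\ref{thm:main} contains both cases. It also gives the almost sure convergence which is left open in \cite{GS24}. The coefficients used there are shown to be regularly varying and comparable to $\ep^{-d_\gamma}$; comparing the two theorems shows that they are asymptotic to $c\,\ep^{-d_\gamma}$. We obtain neither the value of $c$ nor a rate of convergence.

Because one exceptional event serves for all sets, the measure is given by a formula which involves only the metric.

\begin{cor}\label{cor:formula}
In the setting of Theorem~\ref{thm:main}, almost surely every compact $K\subset\C$ satisfies
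\[
\mu_h(K)=c^{-1}\lim_{\delta\to0}\,\limsup_{\ep\to0}\,\ep^{d_\gamma}N_\ep\big(\{z:D_h(z,K)<\delta\};D_h\big).
\]
\end{cor}

\subsection{Notations}

\begin{itemize}
\item We fix $\gamma\in(0,2)$ and put $Q=2/\gamma+\gamma/2$ and $\xi=\gamma/d_\gamma$. We will use that
\begin{equation}\label{eq:constants}
\xi d_\gamma=\gamma,\qquad \gamma Q-\gamma^2/2=2,\qquad Q>\gamma .
\end{equation}
\item $B_r(z)$ is the open Euclidean disk, $\ud=B_1(0)$, and $U^c=\C\setminus U$.
\item Squares are open and parallel to the axes. We set $S_0=(-\frac12,\frac12)^2$, and $\mathcal T_n$ is the set of the $9^n$ squares of side $3^{-n}$ obtained by subdividing $S_0$.
\item For a metric $D$ and an open set $U$, the internal metric $D^U(x,y)$ is the infimum of the $D$-lengths of paths in $U$ from $x$ to $y$.
\end{itemize}

\subsection{Outline}

Section~\ref{sec:prelim} lists the facts that we quote and introduces the wired covering number. Section~\ref{sec:upper} gives a first moment bound, whose only purpose is to show that $c<\infty$. Section~\ref{sec:square}, the core of the paper, proves convergence for the unit square. Section~\ref{sec:general} deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:formula}.

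\section{Preliminaries}\label{sec:prelim}

\subsection{Whole-plane GFF}

From now on, $h$ is the whole-plane GFF with $h_1(0)=0$. This is the centered Gaussian field with covariance
\[
G(x,y)=\log\frac{\max(|x|,1)\max(|y|,1)}{|x-y|}.
\]
For a square $S$ with center $z$ and side $r$, define
\[
h^S:=h(z+r\,\cdot)-h_r(z),\qquad X_S:=h_r(z)+Q\log r .
\]
The law of the GFF modulo constants is invariant under scaling and translation, so $h^S$ has the same law as $h$.

We also use the Markov property (\cite[Proposition 2.8]{MS17}, \cite[Lemma 2.2]{GMS19}). If $V\subset\ud$ is a square, then $h|_V=h^0+\mathfrak h$, where $h^0$ is a zero-boundary GFF on $V$ independent of $h|_{V^c}$, and $\mathfrak h$ is a harmonic function on $V$ determined by $h|_{V^c}$.

\begin{lem}\label{lem:gff}
\begin{enumerate}[(i)]
\item If $S\in\mathcal T_n$, then $X_S$ is Gaussian with mean $-Qn\log3$ and variance $n\log3$, and it is independent of $h^S|_{\ud}$.
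\item If $S,S'\in\mathcal T_1$ have disjoint closures, then almost surely the conditional law of $h|_S$ given $h|_{S'}$ is equivalent to the unconditional law of $h|_S$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The center and side of $S$ satisfy $|z|\le(1-r)/\sqrt2$, so $B_r(z)\subset\ud$ and $G(x,y)=-\log|x-y|$ on $\ol{B_r(z)}$. For every $x\in\ol{B_r(z)}$, the average of $G(x,\cdot)$ over $\bd B_r(z)$ is therefore $\log(1/r)$. Hence $h_r(z)$ has variance $\log(1/r)$ and is uncorrelated with $(h-h_r(z))|_{B_r(z)}$. These objects are jointly Gaussian, so they are independent.

(ii) Choose a square $V$ with $\ol S\subset V\subset\ud\setminus\ol{S'}$, and write $h|_V=h^0+\mathfrak h$ as above. On $S$, the function $\mathfrak h$ agrees with a smooth function compactly supported in $V$. By the Cameron--Martin theorem, the conditional law of $h|_S$ given $h|_{V^c}$ is equivalent to the law of $h^0|_S$. The two laws in the statement are averages of these conditional laws, so each of them is also equivalent to the law of $h^0|_S$.
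\end{proof}

\subsection{LQG measure and metric}

We use the following standard properties. For the measure, see \cite{DS11,Ber17}. For the metric, they are the axioms verified in \cite[Section 1.2]{GM21}.

\begin{enumerate}[I.]
\item\label{ax:basic} Almost surely, $D_h$ is a length metric inducing the Euclidean topology, and $\mu_h$ is locally finite and charges every nonempty open set. For Borel $A\subset\ud$, the mean $\Exp[\mu_h(A)]$ is the Lebesgue measure of $A$.
\item\label{ax:local} \emph{Locality.} For a fixed open set $U$, both $D_h^U$ and $\mu_h|_U$ are almost surely determined by $h|_U$.
\item\label{ax:weyl} \emph{Weyl scaling.} Almost surely, for all continuous $f:\C\to\R$, we have $\mu_{h+f}=e^{\gamma f}\mu_h$, the metric $D_{h+f}$ is a length metric inducing the Euclidean topology, and
\[
D_{h+f}(x,y)=\inf_P\int e^{\xi f(P(s))}\,ds ,
\]
where $P$ ranges over paths from $x$ to $y$ parameterized by $D_h$-length.
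\item\label{ax:coord} \emph{Coordinate change.} For fixed $z\in\C$ and $r>0$, the map $x\mapsto z+rx$ almost surely carries the metric and the measure of the field $h(z+r\,\cdot)+Q\log r$ to $D_h$ and $\mu_h$.
\end{enumerate}

By the last two properties, for a fixed square $S$ with center $z$ and side $r$, almost surely, for all points $x,y$ and all Borel sets $A$,
\begin{equation}\label{eq:scaling}
D_h(z+rx,z+ry)=e^{\xi X_S}D_{h^S}(x,y),\qquad \mu_h(z+rA)=e^{\gamma X_S}\mu_{h^S}(A).
\end{equation}
The first property gives $\Exp[\mu_h(S_0)]=1$ and $\mu_h(\bd S_0)=0$ almost surely. By \eqref{eq:scaling}, the boundary of any fixed square is almost surely $\mu_h$-null.

The only estimate for the metric that we quote is the following case of \cite[Theorem 1.8]{DFGPS20}:
\begin{equation}\label{eq:moment}
L(h):=\sup_{x,y\in\ol{S_0}}D_h^{\ud}(x,y)\quad\text{satisfies}\quad\Exp[L(h)^p]<\infty\quad\text{for }0<p<4d_\gamma/\gamma^2 .
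\end{equation}
Since $\gamma<2$, this range includes a neighborhood of $d_\gamma$.

\subsection{Wired covering numbers}

Let $D$ be a length metric on $\C$ inducing the Euclidean topology, and let $U$ be a nonempty bounded open set.

\begin{defn}
The \emph{wired covering number} $N_\ep^\circ(U)=N_\ep^\circ(U;D)$ is the least cardinality of a finite set $F\subset U$, possibly empty, such that $D(z,F\cup U^c)<\ep$ for every $z\in U$.
\end{defn}

By compactness of $\ol U$, this number is finite. It is nonincreasing in $\ep$, zero for large $\ep$, and positive for small $\ep$. The function $z\mapsto D(z,F\cup U^c)$ attains its supremum, so
\[
N_\ep^\circ(U)=\min\Big\{k\ge0:\ \inf_{F\subset U,\ |F|\le k}\ \sup_{z\in U}D(z,F\cup U^c)<\ep\Big\}.
\]
The infimum and supremum can be restricted to rational points. Thus $N_\ep^\circ(U;D)$ is jointly measurable in $(\ep,D)$.

\begin{lem}\label{lem:wired}
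\begin{enumerate}[(i)]
\item $N_\ep^\circ(U)\le N_\ep(U)$. If $K\subset U$ is compact, then $N_\ep(K)\le N_\ep^\circ(U)$ for all small $\ep$.
\item If $U_1,\dots,U_k$ are disjoint open subsets of $U$, then $N_\ep^\circ(U)\ge\sum_iN_\ep^\circ(U_i)$.
\item The function $\ep\mapsto N_\ep^\circ(U;D_h)$ is almost surely determined by $h|_U$.
\item Almost surely, whenever $f$ is continuous and $a\le f\le b$ on $\ol U$, we have for all $\ep>0$
\[
N^\circ_{\ep e^{-\xi a}}(U;D_h)\le N^\circ_\ep(U;D_{h+f})\le N^\circ_{\ep e^{-\xi b}}(U;D_h).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) Given a cover of $U$ by $\ep$-balls, the centers which lie in $U$ form an admissible set $F$. If $\ep\le D(K,U^c)$, then the $\ep$-balls centered at the points of any admissible $F$ cover $K$.

(ii) If $F$ is admissible for $U$, then $F\cap U_i$ is admissible for $U_i$, because $F\cup U^c\subset(F\cap U_i)\cup U_i^c$.

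(iii), (iv) A path from $z\in U$ to $F\cup U^c$ may be stopped when it first reaches that set. It then lies in $U$, except possibly for its endpoint. So if $(K_j)$ is a compact exhaustion of $U$, then
\[
D(z,F\cup U^c)=\min\Big\{D^U(z,F),\ \lim_{j\to\infty}D^U(z,U\setminus K_j)\Big\},
\]
and (iii) follows from locality. Applying Weyl scaling to the stopped paths shows that $D_{h+f}(z,F\cup U^c)$ lies between $e^{\xi a}$ and $e^{\xi b}$ times $D_h(z,F\cup U^c)$. This gives (iv).
\end{proof}

\subsection{Proof strategy}

For a square $S$ and $t\in\R$, set
\[
Y_t(S):=e^{-d_\gamma t}N^\circ_{e^{-t}}(S;D_h),\qquad \theta_t(S):=\frac{Y_t(S)}{Y_t(S)+\mu_h(S)}\in[0,1).
\]
We write $Y_t(S;h)$ and $\theta_t(S;h)$ when the field needs to be specified. Both processes are determined by $h|_S$. By \eqref{eq:scaling} and $\xi d_\gamma=\gamma$, almost surely, for all $t$,
\begin{equation}\label{eq:Y-scaling}
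Y_t(S;h)=e^{\gamma X_S}\,Y_{t+\xi X_S}(S_0;h^S),\qquad \theta_t(S;h)=\theta_{t+\xi X_S}(S_0;h^S).
\end{equation}

We want to show that $\theta_t(S_0)$ tends almost surely to a constant in $(0,1)$. The argument centers on the function
\begin{equation}\label{eq:v}
v(t):=\Exp[\mu_h(S_0)\,\theta_t(S_0)]\in[0,1],
\end{equation}
and has three steps.
\begin{enumerate}
\item Superadditivity gives $v\ge q_1*v$ for a Gaussian density $q_1$ with positive mean. The defect $g=v-q_1*v$ controls $(\theta_t(S_0)-\theta_t(S))^2$ for $S\in\mathcal T_1$.
\item Since $v$ is bounded, $g$ is integrable and $v-g$ converges to a constant $\beta>0$.
\item Integrability of $g$ makes $\theta_t(S_0)$ close to a function of the field in either of two separated subsquares. So it is close to a deterministic function, and hence to $\beta$.
\end{enumerate}
No moment bound for covering numbers is needed in these steps. It remains to exclude $\beta=1$, and we prepare for that first.

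\section{Upper bound for the Minkowski content approximations}\label{sec:upper}

\begin{prop}\label{prop:upper}
Almost surely, $\liminf_{t\to\infty}Y_t(S_0)<\infty$.
\end{prop}

\begin{proof}
Let $L_S$ be the $D_h$-diameter of $\ol S$. Starting with $S_0$, cut a square into nine whenever $L_S\ge\ep$. The procedure terminates, since $D_h$ is uniformly continuous on $\ol{S_0}\times\ol{S_0}$. If no cut is made, then $N_\ep^\circ(S_0)=0$. Otherwise, the centers of the final squares form an admissible set $F$. In both cases,
\[
N_\ep^\circ(S_0;D_h)\le9\sum_{n\ge0}\sum_{S\in\mathcal T_n}\mathbf 1\{L_S\ge\ep\}.
\]
Let $\delta>0$ and $p=d_\gamma+\delta$. Put $\ep=e^{-t}$, multiply by $e^{-pt}$ and integrate to get
\begin{equation}\label{eq:laplace}
\int_0^\infty e^{-\delta t}\,Y_t(S_0)\,dt\le\frac9p\sum_{n\ge0}\sum_{S\in\mathcal T_n}L_S^p .
\end{equation}
By \eqref{eq:scaling}, $L_S\le e^{\xi X_S}L(h^S)$. The two factors are independent, by locality and Lemma~\ref{lem:gff}(i). Using $\xi p=\gamma+\xi\delta$ and \eqref{eq:constants}, we find
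\[
\sum_{S\in\mathcal T_n}\Exp[L_S^p]\le\Exp[L(h)^p]\;3^{\,n(2-\xi pQ+\xi^2p^2/2)}=\Exp[L(h)^p]\;3^{-n\xi\delta(Q-\gamma-\xi\delta/2)}.
\]
As $\delta\to0$, the moment $\Exp[L(h)^p]$ stays bounded by \eqref{eq:moment}. Since $Q>\gamma$, the mean of \eqref{eq:laplace} is thus $O(1/\delta)$. Now
\[
\liminf_{t\to\infty}Y_t(S_0)\le\liminf_{j\to\infty}\frac1j\int_0^\infty e^{-t/j}\,Y_t(S_0)\,dt,
\]
and the right side has finite mean by Fatou's lemma.
\end{proof}

\section{Minkowski content of the unit square}\label{sec:square}

This section is devoted to the following special case of the theorem.

\begin{prop}\label{prop:square}
There is a deterministic $c\in(0,\infty)$ such that $Y_t(S_0)\to c\,\mu_h(S_0)$ almost surely as $t\to\infty$.
\end{prop}

\subsection{The additivity defect}

Let $m=\xi(Q-\gamma)\log3>0$ and $\sigma^2=\xi^2\log3$. For $s>0$, let $q_s$ be the Gaussian density with mean $ms$ and variance $\sigma^2s$. With $v$ as in \eqref{eq:v}, define $g:=v-q_1*v$.

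\begin{lem}\label{lem:defect}
For every $t\in\R$,
\[
g(t)\ge\sum_{S\in\mathcal T_1}\Exp\Big[\mu_h(S)\big(\theta_t(S_0)-\theta_t(S)\big)^2\Big]\ge0 .
\]
\end{lem}

\begin{proof}
For $\mu>0$, $Y\ge0$ and $\theta=Y/(Y+\mu)$, completing the square gives
\begin{equation}\label{eq:square}
a^2\mu+(1-a)^2Y=\mu\theta+(\mu+Y)(a-\theta)^2\qquad\text{for all }a\in\R .
\end{equation}
Take $a=\theta_t(S_0)$. We apply \eqref{eq:square} to $S_0$, then use the additivity of $\mu_h$ and the superadditivity of $Y_t$ (Lemma~\ref{lem:wired}(ii)), and then apply \eqref{eq:square} to each subsquare:
\begin{align}
\mu_h(S_0)\theta_t(S_0)&=a^2\mu_h(S_0)+(1-a)^2Y_t(S_0)\notag\\
&\ge\sum_{S\in\mathcal T_1}\big(a^2\mu_h(S)+(1-a)^2Y_t(S)\big)\notag\\
&\ge\sum_{S\in\mathcal T_1}\mu_h(S)\theta_t(S)+\sum_{S\in\mathcal T_1}\mu_h(S)\big(a-\theta_t(S)\big)^2 .\label{eq:pathwise}
\end{align}

Let $S\in\mathcal T_1$. The mass $\mu_{h^S}(S_0)$ and the process $\theta_\cdot(S_0;h^S)$ are determined by $h^S|_{S_0}$, so they are jointly independent of $X_S$ by Lemma~\ref{lem:gff}(i). Hence \eqref{eq:scaling} and \eqref{eq:Y-scaling} give
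\[
\Exp[\mu_h(S)\theta_t(S)]=\Exp\big[e^{\gamma X_S}v(t+\xi X_S)\big]=\tfrac19\,(q_1*v)(t).
\]
For the second equality, note that $\Exp[e^{\gamma X_S}]=3^{-\gamma Q+\gamma^2/2}=1/9$. Weighting by $9e^{\gamma X_S}$ shifts the mean of $X_S$ to $-(Q-\gamma)\log3$, so that $-\xi X_S$ acquires the density $q_1$. Taking expectations in \eqref{eq:pathwise} proves the lemma.
\end{proof}

\subsection{The renewal equation}

We need the renewal density theorem for Gaussian steps. In this case it has a direct proof.

\begin{lem}\label{lem:kernel}
The function $u:=\sum_{k\ge1}q_k$ is bounded, and $u(x)\to1/m$ as $x\to+\infty$.
\end{lem}

\begin{proof}
The Green's function of Brownian motion with drift is
\[
\int_0^\infty q_s(x)\,ds=m^{-1}e^{-m(|x|-x)/\sigma^2},
\]
which is at most $1/m$, with equality for $x\ge0$. The function $s\mapsto q_s(x)$ is unimodal, because $2\sigma^2s^2\,\partial_s\log q_s(x)=x^2-\sigma^2s-m^2s^2$ decreases in $s$. A sum over the integers differs from the integral by at most the total variation, so
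\[
\Big|u(x)-\int_0^\infty q_s(x)\,ds\Big|\le2\sup_{s\ge1}q_s(x)+\int_0^1q_s(x)\,ds .
\]
We have $q_s(x)\le(2\pi\sigma^2s)^{-1/2}$, and $q_s(x)\to0$ as $x\to\infty$, uniformly for $s$ in compact subsets of $(0,\infty)$. Thus the right side is bounded and tends to $0$ as $x\to\infty$.
\end{proof}

\begin{lem}\label{lem:renewal}
The function $g$ is integrable on $\R$, and $v(t)-g(t)$ converges to a constant $\beta\in(0,1]$ as $t\to\infty$.
\end{lem}

\begin{proof}
Iterating $v=g+q_1*v$ gives
\[
v=g+\sum_{k=1}^{n-1}q_k*g+q_n*v .
\]
Almost surely $\theta_t(S_0)=0$ for all sufficiently negative $t$, so $v(t)\to0$ as $t\to-\infty$ by dominated convergence. As $v$ is bounded and $m>0$, it follows that $q_n*v\to0$ pointwise. Since $g\ge0$, we obtain
\begin{equation}\label{eq:renewal}
v(t)-g(t)=\int_\R u(t-s)g(s)\,ds .
\end{equation}
The left side is at most $1$. Letting $t\to\infty$, Fatou's lemma and Lemma~\ref{lem:kernel} show that $\beta:=m^{-1}\int_\R g\le1$. By dominated convergence, \eqref{eq:renewal} then tends to $\beta$. If $\beta$ were $0$, then $g$, and hence $v$, would vanish almost everywhere. This is impossible, since almost surely $\mu_h(S_0)\theta_t(S_0)>0$ for all large $t$.
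\end{proof}

\subsection{Identifying the limit}

\begin{lem}\label{lem:deterministic}
There is a deterministic measurable function $\vartheta:\R\to[0,1]$ such that almost surely
\[
\int_\R\big(\theta_t(S_0)-\vartheta(t)\big)^2\,dt<\infty .
\]
\end{lem}

\begin{proof}
Integrate Lemma~\ref{lem:defect} over $t$. Since $g$ is integrable and $\mu_h(S)>0$, we get that almost surely
\begin{equation}\label{eq:L2}
\theta_\cdot(S_0)-\theta_\cdot(S)\in L^2(\R)\qquad\text{for each }S\in\mathcal T_1 .
\end{equation}
Let $S$ and $S'$ be two opposite corner squares of $\mathcal T_1$. Then $\theta_\cdot(S)-\theta_\cdot(S')\in L^2(\R)$ almost surely, and the two terms are determined by $h|_S$ and $h|_{S'}$ respectively.

Fix one realization of $h|_{S'}$ for which this event has conditional probability one and the conclusion of Lemma~\ref{lem:gff}(ii) holds. Almost every realization qualifies. Let $\vartheta$ be the corresponding value of $\theta_\cdot(S')$. The event $\{\theta_\cdot(S)-\vartheta\in L^2(\R)\}$ depends only on $h|_S$ and has probability one under the conditional law. By equivalence of the laws, it has probability one unconditionally. Combining this with \eqref{eq:L2} finishes the proof.
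\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:square}]
Abbreviate $\theta_t=\theta_t(S_0)$. Write $\phi\approx\psi$ if $\int_T^{T+1}|\phi(t)-\psi(t)|\,dt\to0$ as $T\to\infty$. This is an equivalence relation, and it holds whenever $\phi-\psi$ is in $L^1(\R)$, is in $L^2(\R)$, or tends to $0$ at $+\infty$.

Lemma~\ref{lem:deterministic} gives $\theta\approx\vartheta$ almost surely. Since $\Exp[\mu_h(S_0)]=1$, dominated convergence yields
\[
\int_T^{T+1}|v(t)-\vartheta(t)|\,dt\le\Exp\Big[\mu_h(S_0)\int_T^{T+1}|\theta_t-\vartheta(t)|\,dt\Big]\longrightarrow0 .
\]
So $\vartheta\approx v$, while $v\approx\beta$ by Lemma~\ref{lem:renewal}. Therefore $\theta\approx\beta$ almost surely.

Monotonicity turns this into pointwise convergence. For $s\ge0$ we have $Y_{t+s}(S_0)\ge e^{-d_\gamma s}Y_t(S_0)$, and hence $\theta_{t+s}\ge e^{-d_\gamma s}\theta_t\ge\theta_t-d_\gamma s$. Thus, for $\delta\in(0,1)$,
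\[
\frac1\delta\int_{t-\delta}^t\theta_s\,ds-d_\gamma\delta\le\theta_t\le\frac1\delta\int_t^{t+\delta}\theta_s\,ds+d_\gamma\delta .
\]
Both averages tend to $\beta$ as $t\to\infty$. As $\delta$ is arbitrary, $\theta_t\to\beta$ almost surely.

Finally, $Y_t(S_0)=\mu_h(S_0)\,\theta_t/(1-\theta_t)$. Proposition~\ref{prop:upper} therefore rules out $\beta=1$, and the claim holds with $c=\beta/(1-\beta)\in(0,\infty)$.
\end{proof}

\section{Generalization to other sets and fields}\label{sec:general}

Since Proposition~\ref{prop:square} holds almost surely, what remains is a deterministic approximation argument.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We continue to write $h$ for the normalized GFF. It suffices to show that almost surely \eqref{eq:main} holds for the field $h+f$, for all continuous $f$ and all bounded $A$ at once.

\emph{Step 1: squares.} Call a square rational if its center and side are rational. For such a square $S$, apply Proposition~\ref{prop:square} to $h^S$. By \eqref{eq:scaling} and \eqref{eq:Y-scaling}, almost surely
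\begin{equation}\label{eq:all-squares}
\lim_{\ep\to0}\ep^{d_\gamma}N_\ep^\circ(S;D_h)=c\,\mu_h(S)\qquad\text{and}\qquad\mu_h(\bd S)=0 .
\end{equation}
From now on we work on the almost sure event that \eqref{eq:all-squares} holds for all rational squares and that Weyl scaling holds for all $f$.

\emph{Step 2: adding a continuous function.} Let $f$ be continuous. Let $a_S$ and $b_S$ be its minimum and maximum on $\ol S$. For rational $S$, Lemma~\ref{lem:wired}(iv), \eqref{eq:all-squares} and $\xi d_\gamma=\gamma$ give
\begin{equation}\label{eq:lower}
\liminf_{\ep\to0}\ep^{d_\gamma}N_\ep^\circ(S;D_{h+f})\ge c\,e^{\gamma a_S}\mu_h(S).
\end{equation}
In the same way, for any rational square $S'\supset\ol S$, parts (i) and (iv) of Lemma~\ref{lem:wired} bound $\limsup_{\ep\to0}\ep^{d_\gamma}N_\ep(\ol S;D_{h+f})$ by $c\,e^{\gamma b_{S'}}\mu_h(S')$. Shrinking $S'$ to $\ol S$, we obtain
\begin{equation}\label{eq:upper}
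\limsup_{\ep\to0}\ep^{d_\gamma}N_\ep(\ol S;D_{h+f})\le c\,e^{\gamma b_S}\mu_h(S).
\end{equation}

\emph{Step 3: general sets.} Let $A$ be bounded and nonempty. Among the squares of the grid $3^{-n}\Z^2$, let $\mathcal I_n$ consist of those contained in $A$, and let $\mathcal J_n$ consist of those whose closure meets $A$. Parts (i) and (ii) of Lemma~\ref{lem:wired}, applied to the union of the squares in $\mathcal I_n$, give the first inequality in
\[
\sum_{S\in\mathcal I_n}N_\ep^\circ(S;D_{h+f})\le N_\ep(A;D_{h+f})\le\sum_{S\in\mathcal J_n}N_\ep(\ol S;D_{h+f}).
\]
The second is subadditivity of covering numbers. Put $\omega_n=\max_{S\in\mathcal J_n}(b_S-a_S)$, which tends to $0$ by uniform continuity. Recall that $\mu_{h+f}=e^{\gamma f}\mu_h$ and that the grid lines carry no mass. Then \eqref{eq:lower} and \eqref{eq:upper} imply
\begin{align*}
\liminf_{\ep\to0}\ep^{d_\gamma}N_\ep(A;D_{h+f})&\ge c\,e^{-\gamma\omega_n}\mu_{h+f}\Big(\bigcup_{S\in\mathcal I_n}\ol S\Big),\\
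\limsup_{\ep\to0}\ep^{d_\gamma}N_\ep(A;D_{h+f})&\le c\,e^{\gamma\omega_n}\mu_{h+f}\Big(\bigcup_{S\in\mathcal J_n}\ol S\Big).
\end{align*}
Every interior point of $A$ belongs to the first union for all large $n$. The second union lies within Euclidean distance $\sqrt2\cdot3^{-n}$ of $\ol A$. Letting $n\to\infty$ proves \eqref{eq:main}. When $\mu_{h+f}(\bd A)=0$, the two ends of \eqref{eq:main} coincide, which gives \eqref{eq:main-limit}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:formula}]
Let $h$ now be the field in the statement, and put $K_\delta=\{z:D_h(z,K)<\delta\}$. Since $D_h$ induces the Euclidean topology, these sets are open, they are bounded for small $\delta$, and $K\subset K_\delta\subset\ol{K_\delta}\subset K_{2\delta}$. By \eqref{eq:main},
\[
c\,\mu_h(K)\le\limsup_{\ep\to0}\ep^{d_\gamma}N_\ep(K_\delta;D_h)\le c\,\mu_h(K_{2\delta}).
\]
The sets $K_{2\delta}$ decrease to $K$ as $\delta\to0$, and the formula follows.
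\end{proof}

\end{document}
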